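# Gravity duals of $\mathcal N=2$ SCFTs at weak coupling: electrostatic necks and their gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the eleven-dimensional duals of class $\mathcal S$ theories, of any genus and with any regular punctures, behave when the curve degenerates. These solutions of the Toda equation have no extra $U(1)$ symmetry. We prove that one emerges in every neck, with exponential accuracy, and we find the limiting electrostatic potential in closed form. Its line charge is an integer $M\le N$ which, together with the shape of the neck, reproduces the weakly coupled gauge group $SU(M)$ or $USp(M)$.

## 1 Introduction

The M-theory duals of four-dimensional $\mathcal N=2$ superconformal theories are known explicitly in few cases. The basic example describes $N$ fivebranes on a closed hyperbolic surface [1]. The general local form was found in [2], and Gaiotto and Maldacena [3] gave the boundary conditions appropriate to the class $\mathcal S$ theories [4].

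These backgrounds are governed by the continual Toda equation. With an extra $U(1)$ symmetry, it becomes an electrostatic problem [5], whose line charge lists the ranks of a quiver [3,6,7]. A stable punctured curve, however, never has this symmetry.

Petropoulos, Sfetsos and Siampos constructed solutions without it [8]. They then found a Painlevé III family in which it is recovered near the punctures [9], with the aim of connecting such solutions to quivers. The quiver interpretation of that family was left open. Symmetry-breaking solutions for discs appeared later [10].

In field theory, quivers appear when the curve degenerates, and the gauge group on each tube is known [4,11–13]. It can be smaller than $SU(N)$, and it can be symplectic. On the gravity side, to our knowledge, degenerations have been described only where the Toda equation separates and the tube is a hyperbolic collar [3,14].

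In this note we treat every nodal degeneration, for arbitrary genus and regular punctures. We prove that in a neck with plumbing parameter $q$, using cylinder coordinates $\xi+i\theta$,
$$e^{\Psi}\simeq (M^2-z^2)\,\frac{k^2}{\cos^2k\xi},\qquad |z|<M,\tag{1.1}$$
and that the dependence on $\theta$ is bounded by a power of $|q|$. This is an electrostatic solution with constant line charge $M$. The Toda equation alone fixes $M$, and gives exactly the field-theory integer. For unitary groups $k=\pi/\ln|q|^{-1}$. For symplectic groups $k$ is half as large, and the neck is a $\mathbb Z_2$ quotient. We also find the limit on every component of the nodal curve.

Other boundary value problems for Toda-type equations were solved in [15,16]. The comparison argument of Sec. 2 appears for the sphere in [16], where a lift to higher dimension is also used, as in our appendix. Our upper bound adapts Ahlfors' lemma [17], and our compactness statement is in the spirit of [18]. Standard elliptic estimates are taken from [19].

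## 2 The Toda equation over a Riemann surface

This section collects the analytic tools. The eleven-dimensional metric is [2,3]
$$\mathrm ds^2=\kappa^{2/3}e^{2\tilde\lambda}\Big[4\,\mathrm ds^2_{\mathrm{AdS}_5}+z^2e^{-6\tilde\lambda}\mathrm d\Omega_2^2+\frac{4(\mathrm d\chi+\mathcal A)^2}{1-z\partial_z\Psi}-\frac{\partial_z\Psi}{z}\big(\mathrm dz^2+e^\Psi(\mathrm dx^2+\mathrm dy^2)\big)\Big],\tag{2.1}$$
where $e^{-6\tilde\lambda}=-\partial_z\Psi/[z(1-z\partial_z\Psi)]$, $\mathcal A_i=\frac12\epsilon_{ij}\partial_j\Psi$, and
$$\Delta\Psi+\partial_z^2e^\Psi=0,\qquad \Delta=\partial_x^2+\partial_y^2.\tag{2.2}$$
We regard $e^\Psi(\mathrm dx^2+\mathrm dy^2)$ as a family of conformal metrics on a Riemann surface $\Omega$. Then (2.2) does not depend on the holomorphic coordinate, and $\int_\Omega e^\Psi$ is an area.

A *solution of height* $a$ is a smooth solution of (2.2) on $\Omega\times(-a,a)$ that is even in $z$, non-increasing in $|z|$, and satisfies $e^\Psi\to0$ as $|z|\to a$. Evenness lets the two-sphere shrink smoothly, and monotonicity is required by the signature of (2.1). If $\varrho\,(\mathrm dx^2+\mathrm dy^2)$ has curvature $-1$, then
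$$e^\Psi=(a^2-z^2)\,\varrho\tag{2.3}$$
is a solution of height $a$. It is the background of [1] with $a$ fivebranes.

At a puncture, with local coordinate of modulus $r=e^{-s}$, a solution has *weight* $\beta(z)$ if $\Psi/2s\to\beta(z)$ as $s\to\infty$, uniformly in the angle, for almost every $z$. A *bump* is a smooth, compactly supported $\varphi(z)\ge0$ of integral one. We write $F^\varphi=\int\varphi F\,\mathrm dz$.

**Comparison.** Let $\Omega$ be a relatively compact domain, possibly a closed surface, containing finitely many punctures. Let $\Psi_1,\Psi_2$ be solutions of height at least $a$ off the punctures, with $\Psi_1$ extending across $\partial\Omega$. Suppose that for $|z|<a$ the weights of $\Psi_1$ do not exceed those of $\Psi_2$. Suppose also that $\Psi_1\le\Psi_2$ near $\partial\Omega$, uniformly on compact subsets of $|z|<a$. Then
$$E(z):=\int_\Omega\big(e^{\Psi_1}-e^{\Psi_2}\big)_+\ \le\ \int_\Omega e^{\Psi_1}\Big|_{z=a},\qquad |z|<a.\tag{2.4}$$
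If $\Psi_1$ has height exactly $a$, the right side is zero and $\Psi_1\le\Psi_2$.

Indeed, Kato's inequality gives, in the sense of distributions,
$$\Delta(\Psi_1-\Psi_2)_++\partial_z^2\big(e^{\Psi_1}-e^{\Psi_2}\big)_+\ge0.\tag{2.5}$$
Without punctures, integration over $\Omega$ shows that $E$ is convex. Being even, it is bounded by its limit at $z=a$, which proves (2.4).

Apply this case on discs of the universal cover, with $\Psi_2$ given by (2.3). Any solution of height $a$ on a surface with complete hyperbolic density $\varrho_\Omega$ then satisfies
$$e^\Psi\le(a^2-z^2)\,\varrho_\Omega.\tag{2.6}$$
In particular $e^\Psi=O\big((r\ln r)^{-2}\big)$ at a puncture, so areas are finite.

With punctures, test (2.5) against a bump times a cutoff that falls from 1 to 0 on $S<s<2S$. In cylinder coordinates the cutoff has Laplacian $O(S^{-2})$. By (2.6) and monotonicity, $\Psi_j/s$ is bounded on the support of the bump. The ordering of the weights and dominated convergence give $\int\varphi\,(\Psi_1-\Psi_2)_+\mathrm dz=o(s)$. The error therefore vanishes as $S\to\infty$, and $E$ is again convex.

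**Compactness.** Let $\Psi_n$ be solutions of height $N$ on domains exhausting a connected surface $\Omega$. Along a subsequence there is $m\in[0,N]$ such that:

- $\Psi_n$ converges smoothly on compact subsets of $\Omega\times(-m,m)$ to a solution of height $m$;
- $e^{\Psi_n}\to0$ locally uniformly for $|z|>m$.

To see this, fix $w_0\in\Omega$. By Helly's theorem we may assume that $e^{\Psi_n(w_0,z)}$ converges for every $z$. Let $m$ be the supremum of the $z\ge0$ where the limit is positive, or $0$ if there are none.

By (2.6), $\Psi_n^\varphi$ is locally bounded above, and $\Delta\Psi_n^\varphi=-\int\varphi''e^{\Psi_n}\mathrm dz$ is locally bounded. Subtract a Newtonian potential and apply Harnack's inequality. It follows that $\Psi_n^\varphi$ is locally bounded if $\operatorname{supp}\varphi\subset(0,m)$, and tends to $-\infty$ locally uniformly if $\operatorname{supp}\varphi\subset(m,N)$.

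Monotonicity in $z$ turns these statements into pointwise ones. For $|z|<m$, Eq. (2.2) is then uniformly elliptic in divergence form, and the De Giorgi and Schauder estimates give smooth convergence. Finally, if $m<N$, use (2.4) on a disc $D$ with $a\in(m,N)$ and let $a\downarrow m$. The limit is at most $(m^2-z^2)\varrho_D$, so it has height $m$.

**Flux.** On a cylinder $0<s<L\le\infty$, denote by $\psi$ the Toda potential in the coordinate $s+i\theta$, and by $\bar\psi$ its mean over $\theta$. Define the flux $\gamma(s,z)=-\frac12\partial_s\bar\psi$. With $d=\min(s,L-s)$, Eq. (2.6) gives $e^\psi\le\pi^2a^2/4d^2$. Hence $\Delta\psi^\varphi=O(d^{-2})$, and
$$\gamma^\varphi(s)=\gamma^\varphi(L/2)+O(1/s),\qquad s\le L/2,\tag{2.7}$$
with a constant depending only on $\varphi$ and $a$.

For $L=\infty$, the flux thus has a limit $\gamma^\varphi(\infty)$. The functions $\psi^\varphi(Ss,S\theta)/S$ are locally bounded above, and have bounded Laplacians and bounded means. They are therefore locally bounded in $C^1$. Their period $2\pi/S$ tends to zero, so $-\psi^\varphi/2s\to\gamma^\varphi(\infty)$ uniformly in $\theta$.

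Since $-\psi/2s$ is monotone in $|z|$, the limit is a locally bounded monotone function $\gamma(z)$, and convergence holds almost everywhere. As $\psi$ is bounded above, $\gamma\ge0$. Thus *every solution has a weight at each puncture*, namely $\beta=1-\gamma\le1$.

Lastly, let $W$ be a compact region bounded by circles of constant $s$, with $s$ increasing outwards. By (2.2) and the Gauss–Bonnet theorem, its area satisfies
$$A_W''(z)=4\pi\Big(\chi(W)+\sum_{\partial W}\gamma\Big).\tag{2.8}$$

## 3 Electrostatics from degenerating curves

### 3.1 Boundary conditions and degenerations

For axisymmetric solutions, Ward's transformation
$$\ln r=\partial_\eta\Phi,\qquad z=\rho\,\partial_\rho\Phi,\qquad \rho=r\,e^{\Psi/2}\tag{3.1}$$
gives a harmonic potential $\Phi(\rho,\eta)$ with line charge $\lambda(\eta)=z|_{\rho=0}$ [5,3].

A regular puncture is a Young diagram with $N$ boxes and rows $\ell_1\ge\ell_2\ge\cdots$, where $\ell_1\ge2$. Its line charge interpolates linearly between the values $\lambda(j)=\ell_1+\dots+\ell_j$, with $\lambda(0)=0$ [3]. Near the axis $\Phi\simeq\lambda\ln\rho$, so (3.1) yields the weight
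$$\beta(z)=1-\frac1{\ell_j}\quad\text{for }\lambda(j-1)<z<\lambda(j),\qquad P(z):=\int_0^z\beta=z-\lambda^{-1}(z).\tag{3.2}$$

Consider a stable curve of genus $g$ with such punctures. A *Gaiotto–Maldacena solution* is a solution of height $N$ with the weights $\beta_i$ of (3.2). Every regular background of [3] satisfies these conditions. We neither use nor prove finer regularity at the punctures or at $z=N$.

By (2.8), the total area is
$$A(z)=4\pi\int_z^N\mathcal D,\qquad \mathcal D(z)=\sum_iP_i(z)+(2g-2)z.\tag{3.3}$$
Since $A$ is positive and non-increasing, and $\mathcal D$ is concave, a solution can exist only if
$$\mathcal D(z)>0\qquad\text{for }0<z<N.\tag{3.4}$$
We assume (3.4) throughout. The solution is then unique by (2.4), and it exists by Appendix A.

Now fix a stable nodal curve with components $v$ and nodes $e$. Smooth each node by $tt'=q_e$, where $t,t'$ are coordinates on disjoint unit discs containing no other special point. This creates a neck $t=e^{-s-i\theta}$, with $0<s<L_e=\ln|q_e|^{-1}$. Let $\Psi_q$ be the solution on the smoothed curve. We send all $q_e$ to zero, at arbitrary relative rates.

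A *tail* $T$ is a connected union of components, of arithmetic genus zero, that meets the rest of the curve at a single node. Its *root* is the component carrying that node. Stability forces a tail to contain at least two punctures. Define
$$\delta_T(z)=\sum_{i\in T}P_i(z)-z,\qquad M_T=\max\{z\in[0,N]:\delta_T(z)\ge0\}.\tag{3.5}$$
The function $\delta_T$ is concave and non-negative on $[0,2]$. A *cap* is a tail with exactly two punctures, both having $\ell_1=2$. By stability it is a single sphere, and it satisfies $\delta_T\le0$.

Finally, set
$$M_e=\min_{T\text{ bounded by }e}M_T,\qquad M_v=\begin{cases}0,&v\text{ a cap},\\ \min_{T\text{ rooted at }v}M_T,&\text{otherwise},\end{cases}\tag{3.6}$$
where an empty minimum equals $N$.

### 3.2 Heights of the components

Take any sequence $q\to0$. By compactness, along a subsequence each component $v$ acquires a height $m_v$ and a limit $\Psi_v$. Let $A_v(z)$ be the area of $\Psi_v$, extended by zero for $|z|\ge m_v$. For a union $S$ of components, put $A_S=\sum_{v\in S}A_v$.

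Let $W_S$ be the corresponding part of the smoothed curve, cut at the midpoints of the necks leaving $S$. Let $\chi_S$ be its Euler characteristic with the punctures filled in. By (2.6), the region deeper than $s_0$ in a neck or punctured disc has area $O(1/s_0)$. The area of $W_S$ therefore converges to $A_S$, boundedly and for almost every $z$. Since (3.3) is positive for all $z<N$, some component has $m_v=N$.

The estimate (2.7) is uniform in $q$, so $\Psi_v$ retains the weights $\beta_i$ at the punctures. At a node, write its weight as $1-\gamma_{e,v}$, with $\gamma_{e,v}\ge0$. Again by (2.7), the flux through the middle of the neck, oriented away from $v$, converges to $\gamma_{e,v}$ as a distribution on $|z|<m_v$. Reversing the orientation changes its sign. If $e$ joins $v$ and $v'$, it follows that
$$\gamma_{e,v}=\gamma_{e,v'}=0\qquad\text{for }|z|<\min(m_v,m_{v'}).\tag{3.7}$$

**Upper bound.** Let $T$ be a tail with root $v$ and node $e$. Pass to the limit in (2.8), and integrate once using evenness:
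$$A_T'(z)=4\pi\Big(-\delta_T(z)+\int_0^z\gamma_{e,v}\Big),\qquad 0\le z<m_v.\tag{3.8}$$
Since $A_T'\le0$, we have $\delta_T\ge0$ on $[0,m_v]$, that is, $m_v\le M_T$.

For a cap, $\delta_T\le0$ and (3.8) give $A_v'\ge0$. As $A_v(m_v)=0$, this forces $m_v=0$. Thus $m_v\le M_v$ in all cases.

**Lower bound.** Suppose $m_v<N$. Let $S=S(v)$ be the maximal connected union of components that contains $v$ and has all heights at most $m_v$. It is not the whole curve, and its neighbours have heights at least some $m'>m_v$.

For $e\in\partial S$, let $\gamma_e\ge0$ denote the flux defined from the outer component. The limit of (2.8) gives
$$A_S'(z)=4\pi\Big(\chi_S\,z-\sum_{i\in S}P_i(z)-\sum_{e\in\partial S}\int_0^z\gamma_e\Big),\qquad0\le z<m'.\tag{3.9}$$
The left side vanishes on $[m_v,m')$. If $S$ had no puncture, stability would give $\chi_S<0$, contradicting (3.9). Hence $S$ has a puncture, and (3.9) forces $\chi_S>0$. So $W_S$ is a disc and *$S$ is a tail*. For its single boundary node,
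$$\int_0^z\gamma_e=-\delta_S(z),\qquad m_v\le z<m'.\tag{3.10}$$

Let $v_0$ be the root of $S$. If $m_{v_0}<m_v$, then $S(v_0)$ would have two boundary nodes, namely $e$ and one leading towards $v$. This was just excluded. Thus $m_{v_0}=m_v$, and $\gamma_e=0$ on $(0,m_v)$ by (3.7). There are two cases.

- If $m_v=0$, then (3.10) gives $\sum_{i\in S}\beta_i(0)\le1$. Each term is at least $\frac12$, so $S$ is a cap and $S=v$.
- If $m_v>0$, then $\delta_S(m_v)=0$ and $A_S'=-4\pi\delta_S$ on $(0,m_v)$. Since $A_S(0)>0=A_S(m_v)$, the concave function $\delta_S$ is positive somewhere before $m_v$. It is therefore negative after $m_v$, and $M_S=m_v$.

In the second case $v=v_0$ as well. Otherwise $v$ would be the root of a smaller tail $T\subset S$, which by stability misses a puncture of $S$. Then $\delta_T(m_v)<\delta_S(m_v)=0$, contradicting the upper bound.

We conclude that $m_v=M_v$ for every $v$. Moreover, whenever $m_v<N$, the component $v$ is the root of $S(v)$.

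**Nodes.** Let $e$ join $v$ and $v'$, with $m_{v'}\le m_v$. If $m_{v'}=N$, then $M_e=N$, and both weights equal one by (3.7).

Otherwise $T=S(v')$ is a tail with root $v'$. It cannot contain $v$: we would have $S(v)=S(v')$, hence $v=v'$, and a tail has no loops. So $e$ bounds $T$, and $m_v>m_{v'}$.

If $T$ is not a cap, this says $m_v>M_T$. If $T$ is a cap and $m_v<N$, then $T\subsetneq S(v)$ and $\delta_T(m_v)<\delta_{S(v)}(m_v)=0$, so again $m_v>M_T$. Any other tail bounded by $e$ is rooted at $v$, so its value of $M$ is at least $m_v$. Therefore
$$M_e=M_T,\qquad\text{and}\qquad M_v>M_e\ \text{ unless }M_v=M_e=N.\tag{3.11}$$
By (3.7) and (3.10), the weight at the node is
$$\beta_e(z)=\begin{cases}1,&|z|<M_e,\\ \sum_{i\in T}\beta_i(z),&|z|>M_e.\end{cases}\tag{3.12}$$

The height and the weights determine $\Psi_v$ by (2.4), so the limit does not depend on the subsequence. We have proved the following.

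**Theorem 1.** *As $q\to0$, on each component $v$ minus its punctures and nodes, $\Psi_q$ converges smoothly on compact subsets of $|z|<M_v$. The limit is the unique solution of height $M_v$ with weights (3.2) at the punctures and (3.12) at the nodes. For $|z|>M_v$, $e^{\Psi_q}\to0$ locally uniformly.*

### 3.3 Emergent $U(1)$ symmetry and electrostatics

Fix a node, and write $M=M_e$ and $L=L_e$. There are two kinds of neck.

- *Ordinary neck.* Neither end is a cap. Put $\xi=s-L/2$ and $R=L/2$.
- *Capped neck.* Choose a coordinate $w$ on the cap with the punctures at $\pm1$ and the node at $\infty$. Put $w=\cosh(\xi+i\theta)$, with $(\xi,\theta)\sim(-\xi,-\theta)$, and $R=L$. Along the neck, $\xi+i\theta$ differs from the plumbing coordinate by a constant plus $O(e^{-\xi})$.

From now on $\psi$ is the potential in the coordinate $\xi+i\theta$. Let $\Omega_b=\{|\xi|<b\}$, which includes the cap if there is one. For a suitable fixed $b_0$, the boundary of $\Omega_{R-b_0}$ stays in a compact regular part of components of height at least $M$, by Sec. 3.2. The density
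$$\varrho_b(\xi)=\frac{(\pi/2b)^2}{\cos^2(\pi\xi/2b)}\tag{3.13}$$
has curvature $-1$ on $|\xi|<b$. It has weight $\frac12$ at the punctures of a cap, whose actual weights are $\frac12$ for $|z|<M$ and at most $\frac12$ everywhere.

Rescale by $\hat\xi=\xi/R$, $\hat\theta=\theta/R$ and $U_q=R^2e^\psi$. Then $\ln U_q$ is a solution of height $N$, with period $2\pi/R$ in $\hat\theta$. Its domains exhaust the strip $\hat\xi\in I$, where $I=(-1,1)$ for an ordinary neck and $I=(0,1)$ for a capped one. Compactness provides a subsequence, a height $m$ and a limit $U$.

**Lower bound.** Fix $a<M$. By Theorem 1, $e^\psi\ge c_a>0$ on $\partial\Omega_{R-b_0}$ for $|z|\le a$. On that boundary $\varrho_{R+b}\le\pi^2/4b^2$. For $b$ large and independent of $q$, comparison therefore gives
$$e^\psi\ge(a^2-z^2)\,\varrho_{R+b}\qquad\text{on }\Omega_{R-b_0}.$$
Let $q\to0$ and then $a\uparrow M$. We obtain $m\ge M$ and $U\ge(M^2-z^2)\varrho_1(\hat\xi)$.

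**Upper bound.** Comparison also gives
$$e^\psi\le(N^2-z^2)\,\varrho_{R-b_0},\tag{3.14}$$
which suffices if $M=N$.

Suppose $M<N$. By (3.11) and (3.12), the outer component has $M_v>M$, and $\gamma_{e,v}=-\delta_T'>0$ on $(M,M_v)$. Take any bump supported in this interval, and integrate (2.7) from $v$ to the middle of the neck. There,
$$\bar\psi^\varphi\le-\big(\gamma_{e,v}^\varphi-o(1)\big)L+O(\ln L).$$
This remains divergent after adding $2\ln R$. Hence $m=M$.

Now fix $a\in(M,N)$ and $\epsilon>0$. At height $a$, the area of $\Omega_{(1-\epsilon)R}$ is $o(1/R)$. Indeed, the part $|\hat\xi|<\epsilon'$ contributes $O(\epsilon'/R)$ by (3.14), while $U_q\to0$ uniformly on the remainder. By (2.4),
$$\int_{\Omega_{(1-\epsilon)R}}\Big(e^\psi-(a^2-z^2)\varrho_{(1-\epsilon)R}\Big)_+=o(1/R),\qquad|z|<a.$$
In rescaled variables this integral covers one period, of length $2\pi/R$. By periodicity, $U\le(a^2-z^2)\varrho_{1-\epsilon}(\hat\xi)$. Letting $a\downarrow M$ and $\epsilon\downarrow0$ identifies $U$, independently of the subsequence.

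**Angular dependence.** Let $K\subset I\times(-M,M)$ be compact, and let $K_t$ be its closed $t$-neighbourhood, for $t\le t_0$ small. The function $F=\partial_{\hat\theta}\ln U_q$ solves
$$(\partial_{\hat\xi}^2+\partial_{\hat\theta}^2)F+\partial_z^2(U_qF)=0.$$
On $K_{t_0}\times\mathbb R$ this equation is uniformly elliptic, with uniformly smooth coefficients. Also, $F$ is uniformly bounded and has zero mean over each period.

Put $\omega(t)=\sup_{K_t\times\mathbb R}|F|$. The zero mean and the interior gradient estimate give
$$\omega(t)\le\frac{2\pi}{R}\sup_{K_t\times\mathbb R}|\partial_{\hat\theta}F|\le\frac{2\pi C}{R\tau}\,\omega(t+\tau).$$
Choose $\tau=4\pi C/R$ and iterate $\lfloor t_0/\tau\rfloor$ times. Then $\omega(0)$ is exponentially small in $R$, hence bounded by a power of $|q_e|$. This establishes our main result.

**Theorem 2.** *In every neck, as $q\to0$,*
$$R^2e^\psi\ \longrightarrow\ (M_e^2-z^2)\,\frac{\pi^2/4}{\cos^2(\pi\hat\xi/2)},\tag{3.15}$$
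*smoothly in the rescaled variables, on compact subsets of $I\times(-M_e,M_e)$ and uniformly in the angle. On each such subset, $|\partial_\theta\psi|\le C|q_e|^{c}$ for some $C,c>0$. For $|z|>M_e$, the left side of (3.15) tends to zero.*

This is (1.1) with $k=\pi/2R$. The metric (2.1) in the neck is thus locally that of [1], with $M$ fivebranes in place of $N$.

To find the electrostatic picture, set $r=e^\xi$, $z=M\cos\vartheta$, and
$$\rho=kM\,\frac{\sin\vartheta}{\cos k\xi},\qquad\eta=kM\cos\vartheta\,\tan k\xi,\qquad\Phi=\eta\,\xi+M\Big(\cos\vartheta+\ln\tan\frac\vartheta2\Big).\tag{3.16}$$
Differentiation gives $\mathrm d\Phi=\xi\,\mathrm d\eta+z\,\mathrm d\ln\rho$, so (3.1) holds. The potential has the same form as the biaxial one in [9], now in oblate spheroidal coordinates.

The locus $z=0$ is the grounded plane $\eta=0$ with a circular hole of radius $kM$. The axis passes through the hole and carries the constant line charge
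$$\lambda(\eta)=M_e.\tag{3.17}$$
A capped neck keeps only the half-space $\eta\ge0$, with $\partial_\eta\Phi=0$ on the hole.

### 3.4 Line charges and gauge groups

We recall the field-theory rule [4,11,13], in the form given in [12]. At a puncture, the Seiberg–Witten differential of degree $n$ has a pole of order $p_n=n-h_n$, where $h_n$ is the row containing the $n$-th box. For a tail, let
$$\Delta_n=\sum_{i\in T}p_n^{(i)}-n,\qquad n_T=\max\{n\le N:\Delta_n\ge0\}.$$
The weakly coupled group is $USp(n_T)$ if $T$ is a cap, and $SU(n_T)$ otherwise. If both sides of a node are tails, the smaller of the two groups occurs. A node bounding no tail carries $SU(N)$. The one further case listed in [12] is a sphere with $\mathcal D(N)=-1$, which (3.4) excludes.

We now show that $M_T=n_T$. By (3.2), $p_n=\lfloor P(n)\rfloor$ and $P(N)$ is an integer. Hence $\Delta_n\le\delta_T(n)$, with equality at $n=N$. This settles the case $M_T=N$.

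If $M_T<N$, then $\sum_{i\in T}\beta_i<1$ on $(M_T,N)$. A non-zero weight is at least $\frac12$ and weights are non-increasing, so all punctures but at most one have weight zero there. Label the remaining puncture by 1. On $[M_T,N]$ we then have
$$\delta_T(z)=J-\lambda_1^{-1}(z),\qquad\Delta_n=J-\lceil\lambda_1^{-1}(n)\rceil,\qquad J=\sum_{i\in T,\ i\ne1}p_N^{(i)}\in\mathbb N.\tag{3.18}$$
Therefore $M_T=\lambda_1(J)$ is an integer. Moreover $\Delta_{M_T}=0$, and $\Delta_n<0$ for larger $n$.

**Theorem 3.** *The line charge $M_e$ of every neck is an integer. The weakly coupled gauge group assigned to the node by field theory is $SU(M_e)$ if the neck is ordinary, and $USp(M_e)$ if it is capped.*

The puncture left behind is reproduced as well. For $n>M_e$, Eqs. (3.12) and (3.18) give $\lfloor\int_0^n\beta_e\rfloor=\sum_{i\in T}p_n^{(i)}$, which is its pole order in [12]. Below $M_e$, the gauged part of the puncture appears as a cusp, of weight one.

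Three examples illustrate the result.

- **Quiver tails.** Let simple punctures $[2,1^{N-2}]$ collide one after another with a puncture of line charge $\lambda$. The tail containing $j$ of them has $\delta_T=j-\lambda^{-1}(z)$ for $z\ge2$. The successive necks thus carry the charges $\lambda(1),\lambda(2),\dots$. This recovers, from non-axisymmetric solutions, the dictionary of [3] between line charges and ranks.
- **Symplectic groups.** Two colliding punctures $[2^n,1^{N-2n}]$ form a cap with $M=2n$, corresponding to $USp(2n)$.
- **Argyres–Seiberg duality [20].** The $N=3$ sphere with punctures $[3],[3],[2,1],[2,1]$ satisfies (3.4). Bringing a full and a simple puncture together gives an ordinary neck with $M=3$. Bringing the simple ones together gives a capped neck with $M=2$. These are the $SU(3)$ and $SU(2)$ frames.

## 4 Conclusion and outlook

The asymptotic emergence of electrostatics, found in [9] for one family of solutions, takes place in every neck of every degenerating Gaiotto–Maldacena solution. The emergent potential is explicit and carries the quiver data. Each neck gives one gauge group, and each component other than a cap gives a Toda solution of its own, possibly with fewer fivebranes.

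These are statements about the classical Toda equation, valid for every $N$. The supergravity interpretation requires large $N$, and a reduction to type IIA once the neck circle becomes small. Theorem 3 is a match with the field-theory rule, and does not derive the gauge fields themselves. We have not determined the optimal exponent $c$, nor the layer near $z=M_e$ where the neck closes off. That layer should contain the branes responsible for the drop from $N$ to $M_e$.

## Appendix A: Existence

We show that (3.4) is sufficient, so that the theorems apply at every $q$.

Give the closed surface $\Sigma$ a conformal metric of constant curvature and unit area, with Laplacian $\Delta_0$. Relative to it, write $e^\Psi=(N^2-z^2)e^\phi$, and regard $z/N$ as the height function on the unit $S^4$. The problem becomes
$$\Delta_0\phi+(\Delta_{S^4}-2)e^\phi=-f,\qquad f=4\pi\Big(\sum_i\beta_i(z)\,\delta_i+2g-2\Big),$$
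where $\delta_i$ is the Dirac mass at the $i$-th puncture.

Let $G_i\ge0$ solve $-\Delta_0G_i=4\pi(\delta_i-1)$. Smooth $\delta_i$ and $G_i$ with $e^{\epsilon\Delta_0}$. Smooth $\beta_i$ to $\beta_i^\epsilon\le\beta_i(0)$, keeping it non-negative, even and non-increasing in $|z|$. On the closed manifold $\Sigma\times S^4$, consider
$$\Delta_0\phi+(\Delta_{S^4}-2)e^\phi-\epsilon\phi=-f_\epsilon.\tag{A.1}$$

**Solvability.** Deform $f_\epsilon$ linearly to the constant 2, for which $\phi=0$. The maximum principle gives $\min f_\epsilon\le2e^\phi+\epsilon\phi\le\max f_\epsilon$, and likewise along the path. Elliptic estimates then bound all derivatives.

The linearised operator has index zero. Its adjoint, $\Delta_0+e^\phi(\Delta_{S^4}-2)-\epsilon$, is injective by the maximum principle. The continuity method thus gives a smooth solution that depends on $S^4$ only through $z$ and is even in $z$.

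**Monotonicity.** For $0<z<N$, the function $V=\partial_z\Psi$ satisfies
$$\Delta_0V+\partial_z^2(e^\Psi V)=\epsilon V+\frac{2\epsilon z}{N^2-z^2}-\partial_zf_\epsilon\ge\epsilon V.$$
By Kato's inequality, $\int_\Sigma e^\Psi V_+$ is convex in $z$. It vanishes at $z=0$ and near $z=N$, so $V\le0$.

**Upper bound.** Put $h_\epsilon=\sum_i\beta_i(0)G_i^\epsilon\ge0$. At a maximum of $\phi-h_\epsilon$,
$$2e^\phi+\epsilon\phi\le f_\epsilon+\Delta_0h_\epsilon\le C.$$
Hence $\phi\le h_\epsilon+C$ everywhere, with $C$ independent of $\epsilon$. Since $\beta_i(0)<1$, Jensen's inequality bounds $e^{h_\epsilon}$ in $L^p$ for some $p>1$.

**Lower bound.** Integrating (A.1) over $\Sigma$ gives $A_\epsilon''\le C\epsilon-\int_\Sigma f_\epsilon$ for the area. With $A_\epsilon'(0)=A_\epsilon(N)=0$, this yields
$$A_\epsilon(z)\ge4\pi\int_z^N\mathcal D-o(1).\tag{A.2}$$

For a bump supported in $(0,N)$, set $H=\phi^\varphi-\sum_i(\beta_i^\epsilon)^\varphi G_i^\epsilon$. By (A.1) and the upper bound, $(\Delta_0-\epsilon)H$ is bounded in $L^p$. So $H$ has bounded oscillation, and its mean is bounded above.

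Beyond the support of $\varphi$, monotonicity gives $e^\Psi\le Ce^{H+h_\epsilon}$. By (A.2) and (3.4), the mean of $H$ is then also bounded below. Monotonicity now bounds $\Psi$ locally from below, away from the punctures and for $|z|<N$.

**Limit.** Elliptic estimates give a subsequence converging, as $\epsilon\to0$, to a smooth, even and monotone solution of (2.2). The upper bound shows that it has height $N$. Finally, $\phi^\varphi=\sum_i\beta_i^\varphi G_i+O(1)$ for every bump, so its weights are the $\beta_i$.

## References

[1] J. Maldacena and C. Núñez, *Supergravity description of field theories on curved manifolds and a no go theorem*, hep-th/0007018.

[2] H. Lin, O. Lunin and J. Maldacena, *Bubbling AdS space and 1/2 BPS geometries*, hep-th/0409174.

[3] D. Gaiotto and J. Maldacena, *The gravity duals of $\mathcal N=2$ superconformal field theories*, arXiv:0904.4466.

[4] D. Gaiotto, *$\mathcal N=2$ dualities*, arXiv:0904.2715.

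[5] R. S. Ward, *Einstein–Weyl spaces and $SU(\infty)$ Toda fields*, Class. Quantum Grav. **7** (1990) L95.

[6] R. A. Reid-Edwards and B. Stefański, *On type IIA geometries dual to $\mathcal N=2$ SCFTs*, arXiv:1011.0216.

[7] O. Aharony, L. Berdichevsky and M. Berkooz, *4d $\mathcal N=2$ superconformal linear quivers with type IIA duals*, arXiv:1206.5916.

[8] P. M. Petropoulos, K. Sfetsos and K. Siampos, *Gravity duals of $\mathcal N=2$ superconformal field theories with no electrostatic description*, arXiv:1308.6583.

[9] P. M. Petropoulos, K. Sfetsos and K. Siampos, *Gravity duals of $\mathcal N=2$ SCFTs and asymptotic emergence of the electrostatic description*, arXiv:1406.0853.

[10] P. Bomans, C. Couzens, Y. Lee and S. Ning, *Symmetry breaking and consistent truncations from M5-branes wrapping a disc*, arXiv:2308.08616.

[11] O. Chacaltana and J. Distler, *Tinkertoys for Gaiotto duality*, arXiv:1008.5203.

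[12] A. Genish and V. Narovlansky, *Weak coupling limits and colliding punctures in class-$\mathcal S$ theories*, arXiv:1702.00939.

[13] A. Balasubramanian, J. Distler and R. Donagi, *Families of Hitchin systems and $\mathcal N=2$ theories*, arXiv:2008.01020.

[14] G. Fenati, M. Montero and I. Valenzuela, *Stress-testing swampland bounds with class S theories*, arXiv:2608.28333.

[15] M. Li and H. Liu, *Poincaré–Einstein 4-manifolds with conformally Kähler geometry*, arXiv:2510.04928; *Poincaré–Einstein 4-manifolds with cusps*, arXiv:2605.25462.

[16] S.-Y. A. Chang and H. Liu, *Boundary value problems for the $SU(\infty)$-Toda equation via the Onofri inequality*, arXiv:2609.37282.

[17] L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. **43** (1938) 359.

[18] H. Brezis and F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations **16** (1991) 1223.

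[19] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[20] P. C. Argyres and N. Seiberg, *S-duality in $\mathcal N=2$ supersymmetric gauge theories*, arXiv:0711.0054.
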